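\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title{Exact Relativistic Dust Galaxies: Sharp Bounds on the Enclosed Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rigidly rotating dust fits of Cooperstock and Tieu are known to have infinite mass. We consider exact dust models with arbitrary differential rotation and no fall-off condition on the metric. A regular causal model is necessarily an infinite cylinder. If an arbitrary core and an exotic equatorial sheet are allowed, a rotation curve that levels off at speed $V$ still forces the dust mass to grow linearly with radius. For $V<0.44c$ the asymptotic mass lies between $\ln 2$ and $1$ times the Newtonian value, and the factor $\ln 2$ is attained.
\end{abstract}

\maketitle

\section{Introduction}

Flat galactic rotation curves are usually taken to show that the mass within radius $R$ keeps growing as $V^2R$ far beyond the visible matter (we set $G=c=1$). Cooperstock and Tieu \cite{CT} proposed instead that stationary, axisymmetric, relativistic dust can reproduce the curves without a halo. Menzies and Mathews \cite{MM} showed that the finite Bessel sums used in those fits have an enclosed mass that grows linearly without bound.

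There are other objections. The fits contain a sheet of exotic matter at $z=0$ \cite{korz,VL,BG}. The variant of Balasin and Grumiller \cite{BG}, who estimated a saving of about $30\%$ in mass, is singular on the axis \cite{Costa}. Asymptotically flat, rigidly rotating dust needs singular sources of negative mass \cite{BJK}. Dust of everywhere positive density cannot be both regular and asymptotically flat \cite{Cap}. Related results are given in \cite{ZAT,Gur,Row}.

These objections concern rigid rotation, isolated systems or weak fields. The proposal has since been pursued with differential rotation \cite{ACGR,GW} and with non-standard boundary conditions \cite{ARR}. Here we allow both, in the exact equations. We show that every regular causal model is an infinite cylinder. We then admit singular sources in the core and in the galactic plane, and determine all the growth rates of the mass that are compatible with a flat rotation curve.

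\section{The Differentially Rotating Dust Model}

The reduction in this section is due to Winicour \cite{Win,SKMHH}. We rederive it in a form that does not presuppose a single-valued rotation law. The metric is
\begin{equation}
ds^2=-e^{2\nu}dt^2+r^2e^{-2\nu}(d\phi-\omega\,dt)^2+e^{2\zeta}(dr^2+dz^2).
\label{metric}
\end{equation}
The dust has proper density $\mu\ge0$ and moves along $\partial_t+\Omega\,\partial_\phi$. Its speed relative to observers of zero angular momentum is
\begin{equation}
v=re^{-2\nu}(\Omega-\omega)=\tanh\theta .
\label{speed}
\end{equation}
This is the velocity fitted in \cite{CT,BG}.

Regard $(r,\phi,z)$ as cylindrical coordinates on $\mathbb{R}^3$ and put $\sigma=(r^2+z^2)^{1/2}$. A \emph{dust model} on a region of $\mathbb{R}^3$ is a solution of Einstein's equations of this form in which
\begin{itemize}
\item $\nu,\omega,\zeta,\Omega,\mu$ are smooth axisymmetric functions, the axis included;
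\item the flow is timelike and geodesic at every point.
\end{itemize}
The geodesic condition is automatic if the dust fills a dense subset of the region. Causality enters through the form (\ref{metric}), in which the circles about the axis are spacelike. A model on $z\ge0$ is continued by reflection, which in general leaves a sheet of matter at $z=0$.

With $\rho=\mu e^{2\zeta}$, the enclosed dust mass is
\begin{equation}
M(R)=\int_{\sigma<R}\mu\sqrt{-g}\,dr\,d\phi\,dz=\int_{\sigma<R}\rho\,r\,dr\,d\phi\,dz .
\end{equation}
This is the mass element integrated in \cite{MM}. Sheets and cores are not counted. The ratio $M(R)/R$ does not depend on the normalization of $t$.

We identify vectors and one-forms in the $(r,z)$ plane. Superscripts denote components, subscripts denote derivatives, and $\nabla\cdot$ is the flat divergence of $\mathbb{R}^3$. Let $E=d\ln(re^{-2\nu})$ and $W=re^{-2\nu}d\omega$, so that $dE=0$ and $dW=E\wedge W$. The field equations for $\nu$ and $\omega$ are \cite{BW}
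\begin{eqnarray}
\nabla\cdot E&=&-|W|^2-8\pi\rho\cosh2\theta, \nonumber\\
\nabla\cdot W&=&-E\cdot W-8\pi\rho\sinh2\theta .
\label{field}
\end{eqnarray}
The remaining equations give $\zeta$ by a quadrature, with $(\zeta+\nu)_z=2r\nu_r\nu_z-rW^rW^z/2$. Define
\begin{eqnarray}
S&=&E\cosh2\theta-W\sinh2\theta, \nonumber\\
T&=&E\sinh2\theta-W\cosh2\theta,\qquad K=2\,d\theta+W .
\end{eqnarray}
The inverse relations are
\begin{equation}
E=S\cosh2\theta-T\sinh2\theta,\qquad W=S\sinh2\theta-T\cosh2\theta .
\label{inverse}
\end{equation}
Differentiating the definitions and using (\ref{field}) gives
\begin{eqnarray}
\nabla\cdot S=K\cdot T-8\pi\rho,\qquad dS=K\wedge T, \label{Seq}\\
\nabla\cdot T=K\cdot S,\qquad dT=K\wedge S,\qquad dK=T\wedge S . \label{Teq}
\end{eqnarray}

The flow is geodesic when $e^{2\nu}-r^2e^{-2\nu}(\Omega-\omega)^2$ has zero gradient at fixed $\Omega$. This reads $(1+v^2)\,d\nu+vW=v^2dr/r$, or simply $S=dr/r$. The left sides of (\ref{Seq}) then vanish, so
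\begin{equation}
K\wedge T=0,\qquad K\cdot T=8\pi\rho\ge0 .
\label{align}
\end{equation}
Thus $K$ is a non-negative multiple of $T$ wherever $T\neq0$. For $\eta=rv$, the relation $2\,d\theta=K-W$ and (\ref{inverse}) give
\begin{equation}
2\,d\eta=r\left[(1+v^2)T+(1-v^2)K\right].
\label{eta}
\end{equation}

By (\ref{Teq}) the forms $r(T+K)$ and $(T-K)/r$ are closed. Our regions are simply connected, so we may write
\begin{equation}
dA=r(T+K),\qquad dB=(T-K)/r .
\label{AB}
\end{equation}
From (\ref{speed}) and (\ref{eta}),
\begin{equation}
2\,d\eta=dA+\eta^2dB,\qquad 2\,d\Omega=H\,dB,
\label{etaAB}
\end{equation}
where $H=-e^{2\nu}(1-v^2)$. Hence $A$ and $B$ are smooth on the axis, and we normalize $A$ to vanish there. The function $h=B+A/r^2$ is then smooth, and
\begin{equation}
T=\frac r2\,dh+\frac{A}{r^2}\,dr .
\label{Th}
\end{equation}
The equation $\nabla\cdot T=K\cdot S$ becomes
\begin{equation}
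h_{rr}+\frac3r h_r+h_{zz}=0 .
\label{harm}
\end{equation}
So $h$ is harmonic in $\mathbb{R}^5=\mathbb{R}^4\times\mathbb{R}$, with $r$ the radius in $\mathbb{R}^4$. Finally, (\ref{align}), (\ref{AB}) and $A=r^2(h-B)$ give
\begin{equation}
\fl 32\pi\rho=\frac{|\nabla A|^2}{r^2}-r^2|\nabla B|^2
=r^2\nabla h\cdot\nabla(h-2B)+\frac2r\left(\frac{A^2}{r^2}\right)_r .
\label{density}
\end{equation}
Rigid rotation means that $B$ is constant. Then $\eta$ is the function $N$ of \cite{CT,MM}, and $8\pi\rho=|\nabla N|^2/r^2$.

\section{Interpretation of the Dust Solutions}

Newtonian dust in steady circular motion that fills space must be cylindrically symmetric, since nothing supports it vertically \cite{Bon}. Relativistic models seek that support in frame dragging. Our first result says that no choice of boundary conditions provides it.

\medskip
\noindent\textbf{Theorem 1.} \emph{Consider a dust model on $\mathbb{R}^3$, or one on $z\ge0$ whose sheet obeys the null energy condition. Then the model is independent of $z$. Its mass per unit height within radius $r$ satisfies}
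\begin{equation}
\frac{v^2}{2(1+v^2)^2}\le m(r)\le\frac12(\mathrm{artanh}\,v)^2 ,\qquad v=v(r).
\label{cyl}
\end{equation}
\emph{Unless spacetime is flat, $M(R)/R$ tends to a limit in $(0,1/4]$.}
\medskip

A galaxy-shaped model in this class therefore needs singular sources. The second result allows any source in a bounded core and any sheet in the plane.

\medskip
\noindent\textbf{Theorem 2.} \emph{Consider a dust model on $\{z\ge0,\ \sigma\ge R_0\}$. Suppose that on $z=0$ the speed $v$ tends to $V\in(0,1)$ as $r\to\infty$, and that $(rv)_r$ is positive and bounded there for large $r$. Then for some $y\in[0,1]$}
\begin{equation}
\lim_{R\to\infty}\frac{M(R)}{V^2R}=\frac{1-(1-\ln2)(1-y)^2}{(1+yV^2)^2}.
\label{main}
\end{equation}
\emph{Here $y=0$ if and only if $\Omega(r,0)$ is constant for large $r$. Every pair $(V,y)$ occurs, even without a core. In particular}
\begin{equation}
\min\left\{\ln2,\ \frac1{(1+V^2)^2}\right\}\le\lim_{R\to\infty}\frac{M(R)}{V^2R}\le1 ,
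\label{bounds}
\end{equation}
\emph{and the lower bound is attained for every $V$.}
\medskip

The condition on $(rv)_r$ holds, for example, if $rv_r\to0$. For $V<0.44$ the minimum in (\ref{bounds}) is $\ln2$, and it is reached only at $y=0$. Differential rotation of the outer galaxy thus always costs mass.

Theorem 2 replaces the Bessel ansatz of \cite{MM} by flatness of the curve. The Bessel sums themselves decay beyond the fitted range, so they are not covered by it, although Theorem 1 shows that their sheets violate the null energy condition. Some hypothesis on the curve is needed. Bonnor's rigid solution $\eta\propto r^2[r^2+(|z|+1)^2]^{-3/2}$ has an exotic sheet and finite dust mass \cite{BJK}.

Whether $v$ is the speed that astronomers measure is disputed \cite{Costa,GW}. We have kept the definition used in the original fits. The cylindrical symmetry and the infinite mass in Theorem 1 do not depend on this choice.

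\section{Integrating the mass of a regular model}
\label{regular}

Both theorems rest on a bound for the vertical field. The choice of the point $q$ in its proof is a standard device of elliptic theory.

\medskip
\noindent\textbf{Lemma.} \emph{(a) There is an absolute constant $C$ such that $|T^z(p)|\le C/\delta$ whenever a dust model is defined on the disk of radius $2\delta$ about $p$ in the half-plane $r>0$. (b) If $T^z\equiv0$, the model is independent of $z$.}
\medskip

\noindent\emph{Proof.} (a) By (\ref{Th}) and (\ref{harm}), $Y=T^z=rh_z/2$ satisfies
\[
Y_{rr}+Y_r/r-Y/r^2+Y_{zz}=0 .
\]
We may assume $Y(p)\ne0$. Let $q$ maximize $(\delta-|x-p|)\,|Y(x)|$ over $|x-p|\le\delta$, and put $2d=\delta-|q-p|$. On the disk $|x-q|\le d$ we have $|Y|\le2|Y(q)|$ and $r\ge2d$. The interior gradient estimate \cite{GT} gives $|\nabla Y|\le C_1|Y(q)|/d$ on $|x-q|\le d/2$, with an absolute $C_1\ge1$.

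On the vertical segment of length $d/C_1$ centered at $q$, the function $Y$ therefore keeps its sign and $|Y|\ge|Y(q)|/2$. By (\ref{align}) and (\ref{eta}), $v_z$ has the sign of $Y$ there and $|v_z|\ge|Y|/2$. Since $v$ changes by less than $2$, we get $d\,|Y(q)|\le8C_1$. Hence $\delta|Y(p)|\le2d\,|Y(q)|\le16C_1$.

(b) On the open set where $K^z\ne0$, the equation $K\wedge T=0$ forces $T=0$, and then $dT=K\wedge S$ forces $K^z=0$. So $K^z\equiv0$. By (\ref{inverse}) and (\ref{eta}), $\nu$, $\omega$ and $v$ are independent of $z$. The field equations give the same for $\rho$ and $\zeta$. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem 1.} Suppose first that there is a sheet, with surface stress tensor $\Sigma$. Take the null vectors $n_\pm=e^{-\nu}(\partial_t+\omega\partial_\phi)\pm r^{-1}e^{\nu}\partial_\phi$. The junction conditions \cite{Israel} and (\ref{inverse}) give, at $z=0^+$,
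\begin{eqnarray}
8\pi\Sigma(n_\pm,n_\pm)&=&-e^{-\zeta}(\partial_zg)(n_\pm,n_\pm)\nonumber\\
&=&-2e^{-\zeta}(E^z\mp W^z)=\mp2e^{-\zeta\mp2\theta}\,T^z .
\end{eqnarray}
These two values have opposite signs, so the null energy condition requires $T^z=0$ on the plane. Then $h_z$ extends to an odd harmonic function on $\mathbb{R}^5$. Part (a) of the Lemma remains true across the plane, because a segment on which $Y\ne0$ lies on one side of it.

In either case $h_z$ is harmonic on all of $\mathbb{R}^5$, and $|h_z|\le C/r^2$. The mean of $r^{-2}$ over a ball of $\mathbb{R}^5$ tends to zero as the radius grows. The mean value property gives $h_z\equiv0$, and part (b) gives cylindrical symmetry.

Put $w=rT^r/2$, which vanishes on the axis. By (\ref{Teq}), $K^r=2w_r$. Hence $8\pi\rho=4ww_r/r$ and
\begin{equation}
m(r)=2\pi\int_0^r\rho\,r\,dr=\frac{w^2}2 .
\end{equation}
As $w^2$ is non-decreasing, we may take $w\ge0$ and $w_r\ge0$, reversing $\phi$ if necessary. The relation $2\,d\theta=K-W$ becomes
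\begin{equation}
\theta_r=w_r+\frac{\cosh2\theta}{2r}\,(2w-\tanh2\theta).
\label{riccati}
\end{equation}
The function $\theta-w$ vanishes at $r=0$ and is increasing wherever it is negative, so $w\le\theta$. The function $u=\tanh2\theta-2w$ also vanishes at $r=0$, and
\[
u_r=-2w_r\tanh^22\theta-\frac{u}{r\cosh2\theta},
\]
so $u\le0$. These two inequalities are (\ref{cyl}).

If $w(r_1)>1/2$, then (\ref{riccati}) gives $\theta_r/\cosh2\theta\ge(2w(r_1)-1)/(2r)$ for $r\ge r_1$. This is impossible, since $\int d\theta/\cosh2\theta$ is finite. So $m\le1/8$, and
\[
\frac{M(R)}R=\int_{-1}^1m\left(R\sqrt{1-s^2}\right)ds\ \longrightarrow\ 2m(\infty)\le\frac14 .
\]
If the limit is zero, then $w=\theta=0$. In that case $\nu$, $\omega$ and $\zeta$ are constant and spacetime is flat. \hfill$\square$

\section{Integrating the mass for a flat rotation curve}

We now prove Theorem 2. The main point is that positivity of the density makes the product $-AB$ monotone, which forces the model to become self-similar at large radius. We may assume $R_0>0$. Constants in this section depend on the model.

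Where $d\eta\ne0$, equations (\ref{align})--(\ref{AB}) show that $dA$ is a positive multiple of $d\eta$ and that
\begin{equation}
dB=\beta\,dA,\qquad|\beta|\le1/r^2 .
\label{beta}
\end{equation}
Near such a point $A$ and $B$ are functions of $\eta$. Therefore $A$, $B$ and $\beta$ are constant along each connected regular level curve of $\eta$.

\medskip
\noindent\emph{Step 1. Values on the plane.} On $z=0$ and for large $r$, (\ref{etaAB}) gives $2\eta_r=(1+\beta\eta^2)A_r$, where $|\beta|\eta^2\le v^2\to V^2<1$. So there is $r_1>R_0$ beyond which $\eta_r$ and $A_r$ are positive and bounded, and $A/r$ lies between two positive constants. By (\ref{beta}), $|B_r|\le A_r/r^2$. We fix the free constant in $B$ by $B(\infty,0)=0$. On the plane, $B$ and $h$ are then $O(r^{-1})$ and their $r$-derivatives are $O(r^{-2})$.

\medskip
\noindent\emph{Step 2. Decay of $h$.} Let $\chi(\sigma)$ be a smooth cutoff that vanishes near the core and equals $1$ for $\sigma\ge2R_0$. In the upper half of $\mathbb{R}^5$, let $h_0$ be the Poisson integral of the boundary values of $\chi h$ plus the Green potential of its compactly supported Laplacian. Comparison with the harmonic function $1/(\sigma+z)$ gives $h_0=O(\sigma^{-1})$.

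The difference $u=\chi h-h_0$ is harmonic and vanishes on the plane, so it extends oddly to all of $\mathbb{R}^5$. The Lemma for $h$ and the gradient estimate for $h_0$ give $|u_z|\le C(r^{-2}+z^{-2})$ for large $\sigma$. The mean of $|u_z|^{1/4}$ over a ball with fixed center therefore tends to zero as the radius grows.

For a harmonic function $F$ and any $\alpha>0$, the value of $|F|^\alpha$ at the center of a ball is at most a constant, depending only on $\alpha$ and the dimension, times its mean over the ball \cite[\S9, Lemma 2]{FS}. Hence $u_z=0$ and $u=0$, which proves $h=O(\sigma^{-1})$.

On each half-annulus the functions $Rh(Rx)$ are now uniformly bounded for large $R$, with uniformly Lipschitz values on the plane. They are therefore uniformly H\"older continuous with exponent $3/4$ up to the plane. Interior estimates give, for large $\sigma$,
\begin{equation}
|\nabla h|\le C\sigma^{-2}(\sigma/z)^{1/4},\qquad|h_{zz}|\le C\sigma^{-3}\ \ \mbox{if }r\le z .
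\label{grad}
\end{equation}

\medskip
\noindent\emph{Step 3. The level curves.} Let $a>r_1$ be a regular value of $\eta$. Since $|\eta|<r$, the set $\{\eta=a\}$ lies in $r>a$ and avoids the axis and the core. It meets the plane exactly once, transversally. The component $\gamma_a$ starting at that point must run to infinity.

Suppose there were another component $\Gamma$. It would be closed or have both ends at infinity, and so would bound a region contained in $\{r>a,\ z>0\}$. Let $A_\Gamma,B_\Gamma$ be the values of $A,B$ on it. The function $h-B_\Gamma-A_\Gamma/r^2$ is bounded and harmonic on the corresponding region of $\mathbb{R}^5$, and zero on its boundary. The region lies in a half-space, so the function vanishes by the Phragm\'en--Lindel\"of principle. Analyticity gives $h_z\equiv0$, and the Lemma gives $\eta_z\equiv0$. Then $\Gamma$ reaches the plane, a contradiction. Thus $\{\eta=a\}=\gamma_a$.

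Nor can $\eta$ equal a constant $a>r_1$ on an open set. There $T=0$, which again gives $\eta_z\equiv0$, contrary to $\eta_r>0$ on the plane. By Sard's theorem and continuity, $A$ and $B$ are therefore the same functions of $\eta$ throughout $\{\eta>r_1\}$ as they are on the plane.

\medskip
\noindent\emph{Step 4. Monotonicity.} Along $\gamma_a$ we have $B+A/r^2=h\to0$, with $A>0$ and $B$ constant. Hence $B\le0$ and $1/r^2\to-B/A$. Since $\beta$ is constant on $\gamma_a$, (\ref{beta}) improves to $|\beta|\le-B/A$. For $\kappa=-AB$ this means
\begin{equation}
\kappa\ge0,\qquad\frac{d\kappa}{dA}=-B-A\beta\ge0 .
\label{mono}
\end{equation}
By continuity (\ref{mono}) holds for all $\eta>r_1$. By Step 1, $\kappa$ is bounded, so it increases to a limit $\kappa_\infty$ as $\eta\to\infty$.

On the plane put $P=A/\eta$, which lies between positive constants. Substituting $B=-\kappa/A$ in (\ref{etaAB}) gives
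\begin{equation}
\frac{d(2P-\kappa)}{d\ln A}=2P-P^2-\kappa .
\label{ode}
\end{equation}
The right side is a fixed quadratic function of $2P-\kappa$, up to an error tending to zero. Eventually $2P-\kappa$ can cross a given value that is not a root in only one direction. Being bounded, it converges, and its limit is a root. Thus $P\to P_\infty$ with $P_\infty^2-2P_\infty+\kappa_\infty=0$.

Define $U=P_\infty V/2$, $y=\kappa_\infty/(4U^2)$ and $\varepsilon=(1-y)U$. The quadratic equation gives
\begin{equation}
U=\frac V{1+yV^2},
\label{U}
\end{equation}
and on the plane
\begin{equation}
A/r\to2U,\qquad rB\to-2yU,\qquad rh\to2\varepsilon .
\label{limits}
\end{equation}
Moreover $|B|\le\int_r^\infty A_r\,r^{-2}dr=(2U+o(1))/r$, so $0\le y\le1$. By (\ref{mono}), $y=0$ exactly when $B$ vanishes on the outer part of the plane. By (\ref{etaAB}) this means that $\Omega$ is constant there.

\medskip
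\noindent\emph{Step 5. Behavior off the plane.} Let $h_\infty=2\varepsilon/(\sigma+z)$. For each $\delta>0$, (\ref{limits}) and the maximum principle give $|h-h_\infty|\le\delta/(\sigma+z)+C_\delta\sigma^{-3}$. So $Rh(Rx)\to h_\infty(x)$ uniformly on half-annuli. The gradients converge pointwise for $z>0$, and in $L^2$ by (\ref{grad}).

Next, $r/\sigma\to0$ along $\gamma_a$ for every large regular value $a$. Indeed, if $y>0$ then $B<0$ on $\gamma_a$ and $r$ stays bounded. If $y=0$ then $\varepsilon>0$ and $r^2=A/h=O(\sigma)$. So $\gamma_a$ misses the far part of any sector $r\ge\delta\sigma$, and $\eta>a$ there by connectedness. It follows that $\eta\to\infty$ and $AB\to-4yU^2$ uniformly in each such sector.

Finally, $A/r$ and $rB$ are bounded. For $r\ge z$ this holds because their sum $rh$ and their product $AB$ are bounded. For $r\le z$ use $w=rT^r/2=A/(2r)+r^2h_r/4$. By (\ref{Teq}),
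\[
2w_r=K^r-r^2h_{zz}/2 .
\]
Since $wK^r\ge0$, (\ref{grad}) gives $|w|_r\ge-C/z$ wherever $w\ne0$. Hence $|w(r,z)|\le|w(z,z)|+C$, which bounds $A/r$ and then $rB$.

\medskip
\noindent\emph{Step 6. The mass.} Let $f(\sigma)$ be smooth with compact support in $(0,\infty)$, and set
\[
I=\int f\,d\sigma,\qquad J_R=\frac1R\int f(\sigma/R)\,dM(\sigma).
\]
In this step $h$, $B$, $A$ stand for $Rh(Rx)$, $RB(Rx)$, $A(Rx)/R$. Integrals are over the quadrant $r,z>0$. By (\ref{density}),
\[
8J_R=\int\left[fr^3\,\nabla h\cdot\nabla(h-2B)-2f_rA^2/r^2\right]dr\,dz .
\]
Let $b(\sigma)=B(\sigma,0)$. The function $f\cdot(B-b)$ vanishes on the plane, so (\ref{harm}) gives $\int r^3\nabla h\cdot\nabla(fB-fb)\,dr\,dz=0$. Also $A^2/r^2=r^2h^2-AB-r^2Bh$. Writing $r=\sigma\sin\psi$, we obtain
\begin{eqnarray}
8J_R&=&\int fr^3|\nabla h|^2\,dr\,dz-2\int r^3h_\sigma\,(fb)'\,dr\,dz\nonumber\\
&&+2\int f'\sin\psi\left[r^2B(\sigma h_\sigma+h)-r^2h^2+AB\right]dr\,dz .
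\label{three}
\end{eqnarray}

Step 5 lets us pass to the limit in each term. The gradient of $h$ converges in $L^2$, and $\sigma h_\sigma+h\to0$ in $L^2$. The function $(fb)'$ is bounded and converges weakly, because $b\to-2yU/\sigma$ uniformly. The factors $r^2B$ and $AB$ are bounded, and $AB\to-4yU^2$ pointwise.

With $s=\tan(\psi/2)$ we have $rh_\infty=2\varepsilon s$ and $\sigma^2|\nabla h_\infty|^2=(1+s^2)h_\infty^2$. The three terms of (\ref{three}) tend respectively to
\begin{eqnarray*}
4\varepsilon^2I\int_0^{\pi/2}s^2(1+s^2)\sin\psi\,d\psi=8\varepsilon^2(1-\ln2)\,I,\\
16\varepsilon yUI\int_0^{\pi/2}s\sin^2\psi\,d\psi=8\varepsilon yU\,I,\\
8I\int_0^{\pi/2}(\varepsilon^2s^2+yU^2)\sin\psi\,d\psi=8\left[\varepsilon^2(2\ln2-1)+yU^2\right]I .
\end{eqnarray*}
Thus $J_R\to LI$, where
\begin{equation}
L=\varepsilon^2\ln2+\varepsilon yU+yU^2=U^2\left[1-(1-\ln2)(1-y)^2\right].
\end{equation}
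Since $dM\ge0$, we may approximate the indicator function of $[1,2]$ from above and below to get $[M(2R)-M(R)]/R\to L$. Summing over dyadic shells gives $M(R)/R\to L$. With (\ref{U}) this is (\ref{main}).

The upper bound in (\ref{bounds}) is immediate. If $\ell$ denotes the minimum in (\ref{bounds}), then $1-(1-\ln2)(1-y)^2-\ell(1+yV^2)^2$ is strictly concave in $y$ and non-negative at $y=0$ and $y=1$. This proves the lower bound, with equality only at an endpoint.

\medskip
\noindent\emph{Step 7. Every value occurs.} Given $V$ and $y$, define $U$ by (\ref{U}), and put $\varepsilon=(1-y)U$ and $k=4yU^2$. On $z\ge0$ let
\begin{equation}
h=\frac{2\varepsilon}{z+1+\sqrt{r^2+(z+1)^2}},\qquad B=-\frac k{1+A},
\end{equation}
where $A$ is the unique non-negative solution of $A=r^2[h+k/(1+A)]$. It is a smooth function of $r^2$ and $z$. Define $\eta(A)$ by
\begin{equation}
2\frac{d\eta}{dA}=1+\frac{k\eta^2}{(1+A)^2},\qquad\eta(0)=0 .
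\label{example}
\end{equation}
Then (\ref{harm}) and the first equation of (\ref{etaAB}) hold. The density (\ref{density}) is non-negative, because $0\le r^2\,dB/dA\le A/(1+A)<1$.

The number $\lambda=(1+yV^2)/2$ satisfies $1+k\lambda^2=2\lambda$. So $\lambda A$ is a supersolution of (\ref{example}), and $0\le\eta\le\lambda A$ for all $A\ge0$. Also $A/r-kr/A\le rh\le2\varepsilon$, which gives $A/r\le2U$. Hence $0\le v=\eta/r\le V<1$.

The metric is recovered from
\[
\fl d\ln|H|=\eta\,dB,\qquad2\,d\Omega=H\,dB,\qquad e^{2\nu}=\frac{-H}{1-v^2},\qquad\omega=\Omega-\frac{\eta e^{2\nu}}{r^2},
\]
with $H<0$. These functions are smooth and reproduce (\ref{inverse}) with $S=dr/r$, and hence (\ref{field}). With the quadrature for $\zeta$ they form a solution of Winicour's class \cite{Win,SKMHH}.

On the plane, the equation defining $A$ shows that $A/r\to2U$ and that $A_r$ is positive and bounded for $r>0$. The same is then true of $\eta_r$. Since $-AB\to k$, (\ref{ode}) shows that $A/\eta$ tends to a root of $P^2-2P+k=0$. The larger root is $1/\lambda$, and $A/\eta\ge1/\lambda$. Therefore $v\to2U\lambda=V$, and the model has the prescribed $V$ and $y$. \hfill$\square$

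\section{Conclusion}

Differential rotation and non-standard boundary conditions do not remove the linear growth of mass found in \cite{MM}. A regular causal model filled with dust is an infinite cylinder, with the Newtonian mass per unit height up to relative corrections of order $v^2$. With an arbitrary core and an exotic sheet, an asymptotically flat rotation curve at galactic speeds requires a dust mass of at least $(\ln2+o(1))V^2R$. The largest possible saving is thus about $31\%$, and it requires the outer galaxy to rotate rigidly.

These results do not cover pressure or general vacuum regions, and Theorem 2 concerns the limit of large radius rather than a fit over a finite range.

\end{document}
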